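\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}
\usepackage[ruled,linesnumbered,noline,noend]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}

\title{The Limits of Lower Bounds for Girth in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For unweighted undirected networks, the known CONGEST bounds on girth are polynomially apart at every integer approximation ratio. Exact girth has had a lower bound of $\tilde\Omega(\sqrt n)$ since 2012. For ratio $k$, Chechik, Lifshitz and Mukhtar give an algorithm with $\tilde O(n^{1/k}+D)$ rounds, against a lower bound of $\tilde\Omega(n^{1/(k+1)}+D)$. We prove that none of these lower bounds can be raised by a polynomial factor without a breakthrough in circuit complexity. For every integer $k\ge1$ we show:
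\begin{enumerate}[label=(\arabic*)]
\item Either the girth can be $k$-approximated in $\tilde O(n^{1/(k+1)+\eps}+D)$ rounds for every $\eps>0$, or, for some $\delta>0$, an explicit polynomial-time function has no circuits of size $O(N^{1+\delta})$ and depth $O(N^\delta)$. The case $k=1$ is exact girth.
\item Unconditionally, two parties can $k$-approximate the girth across any cut of $c$ edges with $\tilde O(cn^{1/(k+1)})$ bits.
\item Under the Erd\H{o}s girth conjecture, and unconditionally for $k\in\{1,2,3,5\}$, every constant ratio below $k+1$ needs $\tilde\Omega(n^{1/(k+1)})$ rounds.
\end{enumerate}
The same method lowers the known circuit barrier for clique detection from $n^{3/5}$ to $\sqrt n$, where it meets the known lower bound.
\end{abstract}

\section{Introduction}

In the CONGEST model, the $n$ vertices of a connected graph $G$ communicate in synchronous rounds. Each edge carries $O(\log n)$ bits per round in each direction, and local computation is free. We write $D$ for the diameter of $G$ and $g$ for its girth. An $\alpha$-approximation is a value $M$, known to all vertices, with $g\le M\le\alpha g$. Algorithms may be randomized and must succeed with high probability.

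Recent work has given tight trade-offs for weighted undirected networks. The most basic setting, with neither weights nor directions, is less well understood.

\subparagraph{Unweighted Networks} The exact girth can be found in $O(n)$ rounds \cite{HW}, and in $\tilde O(gn^{1-1/\Theta(g)})$ rounds \cite{CFG}. Frischknecht, Holzer and Wattenhofer \cite{FHW} proved a lower bound of $\tilde\Omega(\sqrt n)$. Manoharan and Ramachandran \cite{MR} gave a $(2-1/g)$-approximation in $\tilde O(\sqrt n+D)$ rounds. They also gave a lower bound of $\tilde\Omega(n^{1/(k+1)})$ for ratios below $k+1/2$, which rests on dense graphs of high girth. Chechik, Lifshitz and Mukhtar \cite{CLM} gave a $k$-approximation in $\tilde O(n^{1/k}+D)$ rounds. So the exponent for ratio $k$ is known to lie between $1/(k+1)$ and $1/k$.

\subparagraph{Weighted Networks} For weighted undirected networks and directed networks, ratios below $k+1$ need $\tilde\Omega(n^{(k+1)/(2k+1)})$ rounds under the girth conjecture \cite{CLM,CCD}. For undirected networks and $k\ge2$, Chang et al.\ \cite{CCD} achieve ratio $k+1$ in $\tilde O(n^{(k+1)/(2k+1)}+D)$ rounds. In that setting, better two-party reductions supplied the matching bound. One could hope for the same without weights.

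\subparagraph{Related Work} Drucker, Kuhn and Oshman \cite{DKO} showed that the Congested Clique can simulate circuits, so that lower bounds in that model imply circuit lower bounds. Eden et al.\ \cite{EFF} carried this idea to CONGEST by simulating circuits on expanders. They obtained a barrier to polynomial lower bounds for triangle detection, and a barrier at $n^{1-\delta}$ for even cycles. The closest results to ours are a barrier at $\sqrt n$ for $6$-cycles \cite{CFG} and a barrier at $n^{3/5}$ for cliques \cite{CFL}. We know of no earlier barrier that meets a lower bound for girth.

\medskip
Call a length-preserving function $f:\{0,1\}^*\to\{0,1\}^*$ \emph{$\delta$-easy} if, on inputs of length $N$, it has Boolean circuits of fan-in two, size $O(N^{1+\delta})$ and depth $O(N^\delta)$. No polynomial-time function is known to fail this for any $\delta>0$. Even a superlinear size bound for logarithmic depth is a long-standing open problem \cite{Val}. Our results are as follows.

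\subparagraph{A Barrier for Every Ratio} The main theorem is a conditional algorithm that reaches the lower bound.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$ there is a length-preserving polynomial-time function $f$ with the following property. For every $\delta>0$, if $f$ is $\delta$-easy, then the girth of unweighted undirected networks can be $k$-approximated in $\tilde O(n^{1/(k+1)+7\delta}+D)$ rounds.
\end{theorem}

Thus, for any real $\alpha\ge1$, ruling out $\alpha$-approximation in $\tilde O(n^{1/(\lfloor\alpha\rfloor+1)+\eps}+D)$ rounds proves that an explicit function is not $(\eps/7)$-easy. This holds for every proof technique, and for every girth, density and diameter of the hard instances.

\subparagraph{Two-Party Reductions} For reductions across a fixed cut, the limit is unconditional.

\begin{theorem}\label{thm:two}
Let Alice and Bob each know one side of a cut in $G$, and let both know its $c\ge1$ edges. For every fixed $k\ge1$, they can deterministically $k$-approximate the girth with $O(cn^{1/(k+1)}\log^2n)$ bits.
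\end{theorem}

Such a reduction divides a communication lower bound by $c\log n$, so it cannot give more than $\tilde O(n^{1/(k+1)})$ rounds.

\subparagraph{Lower Bounds} The exponent in both theorems is the right one throughout $[k,k+1)$. The next statement is a routine sharpening of \cite{FHW,MR}.

\begin{theorem}\label{thm:lb}
Let $k\ge1$ be an integer and let $\alpha<k+1$ be a constant. Assume that there are $a$-vertex graphs with $\Omega(a^{1+1/k})$ edges and girth greater than $2k$, as is known for $k\in\{1,2,3,5\}$ \cite{Wen}. Then $\alpha$-approximating the girth needs $\Omega(n^{1/(k+1)}/\log n)$ rounds, even when $D=O(1)$.
\end{theorem}

\subparagraph{Clique Detection} Czumaj and Konrad \cite{CK} proved that detecting $K_p$ needs $\tilde\Omega(\sqrt n)$ rounds for every fixed $p\ge4$. We close the gap between this bound and the barrier of \cite{CFL}.

\begin{theorem}\label{thm:clique}
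For every fixed $p\ge4$ there is a length-preserving polynomial-time function $f$ such that, if $f$ is $\delta$-easy, then $K_p$ can be detected in $\tilde O(n^{1/2+7\delta})$ rounds.
\end{theorem}

\subparagraph{What Remains Open} These results identify the best exponents that can be proved without circuit lower bounds. They fall short of determining the true round complexity. The hypothesis on $f$ may well be false, so we do not obtain an unconditionally faster algorithm. Our function $f$ has many output bits and includes decomposition and routing tasks, so the circuit lower bound would concern $f$ rather than girth itself. The gap for directed networks also remains open.

\section{Preliminaries}

Fix $k$, and put $T=n^{1/(k+1)}$, so that $T^k=n/T$. Let $m$ be the number of edges of $G$. We assume that $n$ is large and known to all vertices. Logarithms are base two. Hidden constants, and the exponents of hidden logarithms, may depend on $k$, $p$ and $\delta$.

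A \emph{test} with threshold $t\ge3$ must accept if $g\le t$ and must reject if $g>kt$. Tests suffice for approximation. Indeed, if $G$ is not a tree, binary search maintains integers $t_1<t_2$ with $t_1<g\le kt_2$, starting from $2$ and $n$. After $O(\log n)$ tests we have $t_2=t_1+1$, and $kt_2$ is a $k$-approximation. We often use the fact that a closed walk that traverses some edge exactly once contains a cycle.

For a multigraph $Q$ with node weights $\nu$, let
\[
\psi(Q,\nu)=\min_{A}\frac{|E(A,\bar A)|}{\min(\nu(A),\nu(\bar A))}.
\]
With unit weights this is the edge expansion, and with $\nu=\deg$ it is the conductance. We fix an explicit family of expanders, one of each size, with maximum degree at most $d_0$ and edge expansion at least $c_0$, for absolute constants $d_0,c_0>0$ \cite{HLW}.

The following known results concern graphs of size polynomial in $n$.

\begin{lemma}[Chang and Saranurak \cite{CS}]\label{lem:cs}
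For $\eps\in(0,1)$, a deterministic CONGEST algorithm with $\eps^{-O(1)}n^{o(1)}$ rounds removes at most an $\eps$ fraction of the edges, so that each remaining component has conductance at least $\eps^{O(1)}n^{-o(1)}$. In a graph of conductance $\phi$, if each node sends and receives $O(1)$ messages addressed by identifier, then all can be delivered in $\phi^{-O(1)}n^{o(1)}$ rounds.
\end{lemma}

\begin{lemma}[Random delays \cite{LMR}]\label{lem:delay}
Packets that follow fixed walks of length at most $\lambda$, using each edge at most $\kappa$ times in total, can be delivered in $\tilde O(\kappa+\lambda)$ rounds with high probability.
\end{lemma}

\begin{lemma}[Multicommodity flows \cite{LR,LLR,KS,Rag}]\label{lem:flow}
Let $\psi=\psi(Q,\nu)$.
\begin{enumerate}[label=(\alph*)]
\item A cut of ratio $O(\psi\log n)$ can be found in polynomial time.
\item Any demand whose total at each node $v$ is at most $\nu(v)$ has a fractional routing of congestion $O(\log n/\psi)$. If $\nu=\deg$, its paths can also be taken to have length $O(\log n/\psi)$.
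\item If unit demands have a fractional routing of congestion $\kappa$ and length $\lambda$, then an integral routing of congestion $O(\kappa+\log n)$ and length $\lambda$ can be found deterministically in polynomial time.
\end{enumerate}
\end{lemma}

\section{Summaries Across a Cut}

\subsection{Overview}

At most one side of a cut contains more than half of the vertices of a cycle. It is therefore enough for each side to describe its paths with at most $t/2$ vertices between endpoints of cut edges. We show that these paths have a description of $O(T)$ words per endpoint, unless they already contain a cycle of length at most $kt$.

Fix $t\ge3$. Let $F$ be a subgraph of $G$ and let $R\subseteq V(F)$ be a set of \emph{roots}. A path is \emph{short} if it has at most $t/2$ vertices. A \emph{summary} of $(F,R)$ is a subgraph consisting of $R$ and, for every two roots joined by a short path in $F$, one shortest path in $F$ between them. Summaries are stored in \emph{compressed form}: every maximal path whose inner vertices are non-roots of degree two is replaced by one edge, weighted by its length.

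\subsection{Compressing and Combining Summaries}

\begin{lemma}\label{lem:size}
If a summary $K$ with root set $R$ has no cycle of length at most $kt$, then its compressed form has at most $12|R|T$ edges.
\end{lemma}

\begin{proof}
Put $c=|R|$. Take a BFS forest of $K$ grown from all roots at once. Let $r(v)$ and $d(v)$ be the root and depth of $v$, and let $x$ be the number of non-forest edges. Name the ends of each non-forest edge $uv$ so that $d(u)\le d(v)$. The edge lies on a short path between roots, so
\[
d(u)+1+d(v)\le t/2-1,\qquad\text{and hence}\qquad d(u)+1\le t/4.
\]
We bound $x$ in two ways.

First, form a multigraph on $R$ with an edge $r(u)r(v)$ for each non-forest edge $uv$. This edge represents a walk in $K$ of length at most $t/2$ whose only non-forest edge is $uv$. A cycle with at most $2k$ edges, including a loop or a parallel pair, would give a closed walk of length at most $kt$ that uses some edge exactly once. So the multigraph has girth greater than $2k$, and the Moore bound gives $x\le c^{1+1/k}+c$.

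Second, form a bipartite multigraph between $R$ and a disjoint copy of $V(K)$, with an edge $(r(u),v)$ for each non-forest edge $uv$. This edge represents a walk of length at most $t/4$. By the same argument, the girth is greater than $4k$. Suppose that $x>4n$. Repeatedly delete vertices of degree below $x/(2c)$ on the first side and below $x/(2n)$ on the second. Fewer than $x$ edges are deleted, so some edges remain. The non-backtracking walks of length $2k$ from a remaining root end at distinct roots. Therefore
\[
\left(\frac{x^2}{16cn}\right)^k\le\left(\Big(\frac{x}{2c}-1\Big)\Big(\frac{x}{2n}-1\Big)\right)^k\le c .
\]
Thus $x\le4\max\{n,\sqrt{nc^{1+1/k}}\}$. This is the usual bipartite Moore bound \cite{Hoo}.

If $c\le T^k$, the first bound gives $x\le2cT$. If $c>T^k$, then $n<cT$ and $nc^{1/k-1}\le T^2$, so the second gives $x\le4cT$.

Finally, let the compressed form have $y$ edges and $z$ non-root vertices. Compression preserves the difference of these two counts, so $y-z=x$. Every remaining non-root has degree at least three, so $3z\le2y$. Hence $y\le3x$.
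\end{proof}

\begin{lemma}\label{lem:glue}
Let $V_1,\dots,V_j$ partition the vertices of a subgraph $F$ of $G$. Let $K_i$ be a summary of $(F[V_i],R_i)$, where $R_i$ contains every vertex of $V_i$ with an $F$-neighbor outside $V_i$. Let $L$ be the union of the $K_i$ and the edges of $F$ between different parts.
\begin{enumerate}[label=(\alph*)]
\item For $R\subseteq\bigcup_iR_i$, every summary of $(L,R)$ is a summary of $(F,R)$.
\item If $F$ has a cycle of length at most $t$ with at most half of its vertices in each part, then $L$ has a cycle of length at most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a short path between vertices of $R$, or a cycle as in (b). Each of its maximal segments inside a part $V_i$ is short and has both ends in $R_i$. Replace the segment by a path in $K_i$ that is no longer.

In (a), this shows that $L\subseteq F$ preserves the distance of every pair that the summary must connect. In (b), the cycle has an edge between two parts, and the resulting closed walk uses that edge exactly once.
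\end{proof}

Shortest cycles and summaries of $L$ can be computed in polynomial time from the compressed forms of the $K_i$.

\subsection{The Two-Party Protocol}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We give a test with threshold $t$. A player whose side has a cycle of length at most $kt$ announces this, and both accept. Otherwise, each player sends a summary of their side, rooted at the endpoints of the cut edges. By Lemma \ref{lem:size} this takes $O(cT\log n)$ bits. Each player then searches for a cycle of length at most $t$ in the union of their own side, the cut edges and the received summary.

Any cycle found is a cycle of $G$. Conversely, let $C$ have length at most $t$ and cross the cut. One side contains at most half of its vertices. Replacing the segments on that side as in Lemma \ref{lem:glue} shows that the other player finds a cycle. Binary search contributes another factor of $O(\log n)$.
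\end{proof}

\section{A Hierarchy of Simulated Computers}

\subsection{Overview}

An expander can evaluate an almost linear-size circuit on data spread over its nodes \cite{EFF}. A general network is not an expander, and a shortest cycle may cross many sparse cuts. We therefore merge vertices into larger and larger clusters, over a constant number of levels. Each cluster is represented only by its boundary edges, and each boundary edge holds $\tilde O(T)$ bits. By Lemma \ref{lem:size}, this is enough room for a summary.

The difficulty is that known distributed decompositions lose a polynomial factor at each level, and we cannot let these losses multiply. We use such a decomposition only to set up a temporary computer. That computer then finds, by a centralized algorithm, a decomposition and a routing whose congestion is polylogarithmic. The next level depends only on this better routing.

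The centralized steps are self-contained variants of the boundary-linked decompositions of Goranci, R\"acke, Saranurak and Tan \cite{GRST} and the length-constrained decompositions of Haeupler, R\"acke and Ghaffari \cite{HRG}.

Put $\rho=\lceil n^\beta\rceil$, for a small constant $\beta>0$ that will depend on $\delta$. Level $i$ consists of the following objects.
\begin{itemize}
\item A partition of the vertices into \emph{clusters}. For $i\ge1$, each cluster is a union of level-$(i-1)$ clusters, called its \emph{children}.
\item A set $E_i$ of \emph{live} edges, each joining different clusters, with $E_i\subseteq E_{i-1}$ for $i\ge1$. Every other edge between different clusters has been \emph{dropped}. A \emph{port} is a pair $(e,v)$ with $e\in E_i$ and $v\in e$. It is simulated by $v$ and knows the name of its cluster.
\item An \emph{overlay} $H_i$ whose nodes are the ports. It joins the two ports of each live edge, and has a copy of the fixed expander on the ports of each cluster.
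\item A realization of the overlay edges by walks in $G$ of length at most $\lambda_i$, which together use each edge at most $\kappa_i$ times.
\end{itemize}
Dropped edges remain available for communication. At level $0$, clusters are single vertices, all edges are live, and $\kappa_0=\lambda_0=1$. A cluster without ports passes unchanged to later levels. By Lemma \ref{lem:delay}, a round of $H_i$ with $b$ messages per edge costs $\tilde O(b\kappa_i+\lambda_i)$ real rounds.

\subsection{Groups and Their Computers}

\begin{lemma}\label{lem:groups}
In $\rho^{O(1)}n^{o(1)}$ rounds of $H_i$, the level-$i$ clusters with ports can be partitioned into \emph{groups}, so that $O(|E_i|/\rho)$ live edges join different groups. Each group has a \emph{computer}: a subgraph of $H_i$ of conductance $\rho^{-O(1)}n^{-o(1)}$ that contains all ports of the group. Each port belongs to at most two computers.
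\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cs} to $H_i$ with $\eps=1/\rho$. The overlay has bounded degree, so $O(|E_i|/\rho)$ edges are removed. Assign a cluster to a component $X$ if $X$ contains more than half of its ports. The cluster can decide this on its own expander, by taking the bitwise majority of the component names and then counting.

The clusters assigned to $X$ form a group. Its computer is the union of $X$ and their expanders. An unassigned cluster forms a group alone, with its expander as computer.

Call a port \emph{stray} unless its cluster is assigned to the component that contains the port. The components split the stray ports of a cluster into sets, each containing at most half of the cluster's ports. By expansion, each such set is incident to at least $c_0$ removed edges per port. So there are $O(|E_i|/\rho)$ stray ports. A live edge between different groups was removed or has a stray port, which proves the first bound.

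Now let $X$ have edge expansion at least $\psi$, where $\psi=\rho^{-O(1)}n^{-o(1)}\le1$. Let $A$ be a node set in its computer, and let $\partial A$ be the set of computer edges leaving $A$. After complementing, we may assume $|A\cap X|\le|X|/2$. Then $|\partial A|\ge\psi|A\cap X|$. Consider an assigned cluster with port set $\Pi$. If $|A\cap\Pi|\le\frac34|\Pi|$, its expander contains at least $c_0|A\cap\Pi|/3$ edges of $\partial A$. Otherwise $|A\cap\Pi\cap X|\ge|\Pi|/4$. Summing over clusters gives
\[
|A|\le5|A\cap X|+3|\partial A|/c_0=O(|\partial A|/\psi).
\]
As degrees are bounded, the conductance is $\Omega(\psi)$.
\end{proof}

A \emph{task} is a deterministic computation, in time polynomial in $n$, that reads and writes $\tilde O(T)$ bits for each port of a group. We use a fixed finite list of tasks: the two linking tasks below, and the two passes of Section \ref{sec:alg}.

We can now define $f$. Its input is a sequence of blocks of equal length, each at least $T$ bits long. A header in the first block gives the block length, the task and its parameters, including $n$ and $\rho$. The function returns the output blocks of that task, padded to the same length. On a malformed input it returns zeros. Since $k$ is fixed and the input has at least $n^{1/(k+1)}$ bits, $f$ is computable in polynomial time. It does not depend on $\delta$.

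\begin{lemma}\label{lem:task}
If $f$ is $\delta$-easy, all groups of level $i$ can perform a task simultaneously in
\[
n^{6\delta+o(1)}\rho^{O(1)}(T\kappa_i+\lambda_i)
\]
rounds.
\end{lemma}

\begin{proof}
A computer counts and numbers its nodes using a BFS tree. Each node holds one block, which is blank if the node is not a port of the group. The total input length is $N\le n^3$. Every node finds the same circuit for $f$ by exhaustive search. We may assume fan-out two, at the cost of a constant factor in size and a logarithmic factor in depth.

Distribute the gates evenly, so that each node holds $b=\tilde O(Tn^{3\delta})$ gates, inputs and outputs. Evaluate the $\tilde O(n^{3\delta})$ layers in order. For one layer, each node sends and receives $O(b)$ bits, in a pattern known to all nodes. By K\"onig's theorem this pattern splits into $O(b)$ matchings.

Run the routing algorithm of Lemma \ref{lem:cs} on all the matchings in lockstep. This takes $\rho^{O(1)}n^{o(1)}$ overlay rounds with $O(b)$ messages per edge. Each such round costs $\tilde O(b\kappa_i+\lambda_i)$ real rounds.
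\end{proof}

\subsection{Linking the Ports}

A group defines a multigraph $Q$ whose nodes are its clusters and whose edges are the live edges between them. Let $B$ be the set of its ports whose edges leave the group.

A \emph{linking} consists of a partition of the nodes of $Q$ into parts, a set $Y\subseteq E(Q)$, and a collection of walks. Edges between different parts are dropped unless they belong to $Y$. The \emph{surviving} ports are those of $B$ and those of the edges in $Y$ that join different parts. Place the fixed expander on the surviving ports of each part, and call its edges \emph{requests}. For each request, the linking supplies a walk in $Q$ between the nodes of its two ports. The congestion and length of the linking are those of these walks.

Our first construction keeps the walks short by dropping a few edges. Its potential function is modeled on the exponential demands of \cite{HRG,HHT}.

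\begin{lemma}\label{lem:linkA}
Given $t=O(\log n)$, one can compute in polynomial time a list of linkings, each with $|Y|\le|B|$ and with congestion and length $\polylog n$. Every edge is dropped in an $O(1/(t\log n))$ fraction of the list.
\end{lemma}

\begin{proof}
Put $\eta=1/(t\log n)$ and $J=\lceil\log n/\eta\rceil$. We first construct, for any subgraph of $Q$, a list of $J$ partitions into parts of diameter at most $\Delta=O(\log n/\eta)$, such that each edge is cut by $O(\eta J)$ of them.

Start with unit edge weights. To form one partition, repeatedly grow a ball until the weight leaving it is at most $\eta$ times the weight inside it, and remove the ball. This cuts at most an $\eta$ fraction of the total weight. Double the weights of the cut edges and form the next partition. The total weight never exceeds $n^2(1+\eta)^J=n^{O(1)}$. So every ball has radius $O(\log n/\eta)$, and every edge is cut $O(\log n)=O(\eta J)$ times.

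Now put $h=\lceil2\Delta\ln(30n)\rceil$ and $\kappa=\lceil180d_0h\ln n\rceil$, and start with $Y=\emptyset$. Compute the $J$ partitions of $Q-Y$. For each one, route its requests in phases. Let $W$ be the set of requests remaining at the start of a phase. Consider them in turn, and route each, if possible, on a path of length at most $h$ in $Q-Y$ that avoids the edges already carrying $\kappa$ paths of this phase.

If at least half of $W$ is routed, continue with the next phase. Otherwise let $Y'$ be the set of edges carrying $\kappa$ paths, so that $|Y'|\le h|W|/\kappa$. Add $Y'$ to $Y$ and restart from the computation of the partitions. The ends of every failed request were at distance at most $\Delta$ in $Q-Y$ and are now at distance greater than $h$. In particular $Y'\ne\emptyset$, so the process terminates. At termination each partition is routed in $O(\log n)$ phases, with congestion $O(\kappa\log n)$ and length at most $h$.

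It remains to bound $|Y|$. Let $d$ denote distance in $Q-Y$, and let $\mu(v)$ count the ports at node $v$ that belong to $B$ or to edges of $Y$. Define
\[
Z_v=\sum_{w\in V(Q)}e^{-d(v,w)/\Delta}\in[1,n],\qquad \Psi=\sum_v\mu(v)\ln Z_v .
\]
Consider a restart and a failed request with ends $u,v$. Before the restart, the distributions $p_u(w)=e^{-d(u,w)/\Delta}/Z_u$ and $p_v$ are within a factor $e^2$ of each other. After it, every node is at distance greater than $h/2$ from $u$ or from $v$. Let $F_u$ and $F_v$ be these two sets of far nodes. Then $p_u(F_u)\ge1/2$, or else $p_v(F_v)\ge1/(2e^2)>1/15$. For the corresponding end, the new value of $Z$ is at most
\[
\tfrac{14}{15}Z+ne^{-h/(2\Delta)}\le\tfrac{29}{30}Z .
\]
More than $|W|/2$ requests failed, and a node $v$ is an end of at most $d_0\mu(v)$ requests. No $Z_v$ increases. Hence, with the old $\mu$, the potential falls by at least $|W|/(60d_0)\ge3|Y'|\ln n$. The new ports add at most $2|Y'|\ln n$. Initially $\Psi\le|B|\ln n$, and $\Psi$ is never negative. Thus $|Y|\le|B|$.
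\end{proof}

For a long cycle, we cannot afford to drop edges. The second construction drops none, but uses longer walks.

\begin{lemma}\label{lem:linkB}
One can compute in polynomial time a linking that drops no edges and has $|Y|\le|B|+|E(Q)|/\rho$, congestion $\polylog n$ and length $\rho\polylog n$.
\end{lemma}

\begin{proof}
Start with one part and $Y=\emptyset$. Let $\mu(v)$ be $\deg_Q(v)/\rho$ plus the number of ports at $v$ that belong to $B$ or to edges of $Y$. Put $\ell=4\log n$ and $\theta=1/(10\ell)$. While Lemma \ref{lem:flow}(a) finds a cut of ratio at most $\theta$ in some part, split that part and add the cut edges to $Y$.

Consider $\Psi=\sum_U\mu(U)\log(\rho\mu(U))$, summed over the parts. Each logarithm lies in $[0,\ell]$. Suppose a split has sides of weight $a\le a'$ and cuts $y\le\theta a$ edges. The new weights satisfy $a+y\le\frac34(a+a')$ and $a'+y\le a+a'$. So $\Psi$ changes by at most
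\[
2y\ell-a\log(4/3)\le-2y\ell .
\]
Initially $\Psi\le\ell(|B|+2|E(Q)|/\rho)$, which gives the bound on $|Y|$.

Every final part $U$ has $\psi(Q[U],\mu)=\Omega(1/\log^2n)$. By Lemma \ref{lem:flow}(b), its requests have a fractional routing in $Q[U]$ of congestion at most $\kappa=O(\log^3n)$. Since $\mu\ge\deg/\rho$, the conductance of $Q[U]$ is $\Omega(1/(\rho\log^2n))$.

We shorten the paths as Kolman and Scheideler do \cite{KS}. Put $\Lambda=\lceil\rho\log^3n\rceil$. Split the flow on each path $v_0,\dots,v_z$ with $z>2\Lambda$ into $\Lambda$ equal shares. Share $j$ follows the path to $v_j$, jumps to $v_{z-j}$, and follows the path to its end. The jumps form a demand of total $O(\kappa\deg_{Q[U]}(v)/\Lambda)$ at each node $v$. Lemma \ref{lem:flow}(b) routes them with congestion $O(\kappa)$ and length $O(\Lambda)$. Finally apply Lemma \ref{lem:flow}(c).
\end{proof}

\subsection{The Construction}

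\begin{lemma}\label{lem:hier}
Suppose that $f$ is $\delta$-easy. One can build levels $0,\dots,q$, with $q=O(1)$, in either of the following ways.
\begin{enumerate}[label=(\Alph*)]
\item Given $t=O(\log n)$, in $\tilde O(Tn^{7\delta})$ rounds, so that $E_q=\emptyset$ and each edge is dropped with probability $O(1/(t\log n))$.
\item If $m\le2n$, in $\tilde O(Tn^{7\delta}+D)$ rounds, so that $|E_q|\le T^k$ and no edge is dropped.
\end{enumerate}
In both cases, the groups of any level $i<q$ can perform a task in $\tilde O(Tn^{7\delta})$ rounds.
\end{lemma}

\begin{proof}
Given level $i$, form the groups of Lemma \ref{lem:groups}. Each group computes a linking as a task. In (A) it uses a uniformly random member of the list in Lemma \ref{lem:linkA}, whose index is part of the input. In (B) it uses Lemma \ref{lem:linkB}. The parts become the clusters of level $i+1$. The new live edges are those between groups, together with the edges of each $Y$ that join different parts. Consequently
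\[
|E_{i+1}|\le c_1|E_i|/\rho
\]
for a constant $c_1$, and no live edges remain after $O(1/\beta)$ levels. In (A) we build that many levels, and a union bound gives the dropping probability. In (B) we count the live edges after each level, and stop as soon as there are at most $T^k$.

The task also turns the walks in $Q$ into walks in $H_i$. Each visit to a cluster must connect two of its ports, and each port takes part in $\polylog n$ such connections. By Lemma \ref{lem:flow}(b,c), these can be routed in the cluster's expander with congestion $\polylog n$ and length $O(\log n)$. Different groups use disjoint overlay edges.

Each port receives its new cluster name, its new overlay neighbors, the status of its edge, and its successor on every walk through it. This is $\polylog n$ bits. A packet can then follow a level-$(i+1)$ overlay edge using one walk name and one position per level, which is $O(\log n)$ bits in total.

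It follows that $\kappa_i=\tilde O(1)$ in both constructions, and $\lambda_i=\tilde O(1)$ in (A). In (B) we have $\lambda_i=\tilde O(\rho^i)$. For $i<q$,
\[
n/T<|E_i|\le2n(c_1/\rho)^i ,
\]
so $\rho^i=O(T)$ and $\lambda_i=\tilde O(T)$. Forming groups and performing a task therefore each cost at most $Tn^{6\delta+o(1)}\rho^{O(1)}$ rounds. The exponent of $\rho$ is an absolute constant, so choosing $\beta$ small enough completes the proof.
\end{proof}

\section{The Approximation Algorithm}\label{sec:alg}

\subsection{Overview}

We test a threshold $t$ by passing summaries up and then down the hierarchy. The upward pass describes the inside of each cluster, and the downward pass describes its outside. A cycle is found at the lowest cluster that contains more than half of its vertices.

Small thresholds use construction (A). For large thresholds we may assume that the graph is sparse, and we use construction (B). This leaves at most $T^k$ live edges, so we first explain how to handle cycles through them.

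\subsection{Cycles Through Few Vertices}

We use the estimation procedure of Chechik, Lifshitz and Mukhtar \cite[Lemmas 3.2 and 3.3]{CLM}. Given a set of sources and an integer $\sigma$, it computes a value $M\ge g$ in $O(\sigma+D)$ rounds. If $C$ is a shortest cycle and a source $x$ is among the $\sigma$ closest sources of every vertex of $C$, then $M\le g+2d(x,C)$. Ties in distance are broken by identifier. The next proof is their sampling argument, applied to a subset of the vertices.

\begin{lemma}\label{lem:few}
Given a set $A$ of at most $T^k$ vertices, one can compute a value $M\ge g$ in $\tilde O(T+D)$ rounds. If some shortest cycle meets $A$, then $M\le kg$ with high probability.
\end{lemma}

\begin{proof}
Let $A_0=A$. For $1\le i<k$, put each vertex of $A$ in $A_i$ with probability $\min\{1,c\log n/T^i\}$, for a large constant $c$. Run the estimation procedure on each $A_i$ with a sufficiently large $\sigma=O(T\log n)$, and return the smallest value.

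Let $N_i(v)$ consist of the $\lceil T^i\rceil$ vertices of $A$ closest to $v$, or of all of $A$ if there are fewer. With high probability, for all $v$ and $i<k$, the set $N_i(v)$ meets $A_i$ whenever $N_i(v)\ne A$, and $|N_{i+1}(v)\cap A_i|\le\sigma$.

Let $C$ be a shortest cycle with a vertex $x_0\in A$. Suppose that $x_i\in A_i$ satisfies $d(x_i,C)\le ig/2$. If $x_i\in N_{i+1}(v)$ for every $v\in C$, the estimate for $A_i$ is at most $(i+1)g$. This case must occur if $i=k-1$, since $N_k(v)=A$. Otherwise take $v\in C$ with $x_i\notin N_{i+1}(v)$, and choose $x_{i+1}\in N_{i+1}(v)\cap A_{i+1}$. Then
\[
d(x_{i+1},C)\le d(x_i,v)\le(i+1)g/2 ,
\]
and we continue with $i+1$.
\end{proof}

\subsection{The Test}

Once the hierarchy is built, let $G'$ be $G$ without the dropped edges and without $E_q$. Every component of $G'$ lies in one level-$q$ cluster. For a cluster $S$, we compute two summaries:
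\begin{itemize}
\item $\In(S)$, a summary of $G'[S]$ rooted at the vertices with a $G'$-neighbor outside $S$;
\item $\Out(S)$, a summary of $G'-S$ rooted at the vertices with a $G'$-neighbor in $S$.
\end{itemize}
Each has at most as many roots as $S$ has ports, and each is stored evenly at those ports. At level $0$, $\In(S)$ has no edges. At level $q$, and for clusters without ports, $\Out(S)$ is empty.

Let $L^-(S)$ be the union of the summaries $\In(S')$ of the children of $S$ and the edges of $G'$ between them. Let $L(S)$ consist of $L^-(S)$, the summary $\Out(S)$, and the edges of $G'$ leaving $S$.

\medskip
\begin{algorithm}[H]
\caption{Testing a threshold $t$}
\DontPrintSemicolon
\eIf{$t<2\lceil\log n\rceil$}{Build hierarchy (A).\;}{
\lIf{$m>2n$}{accept and stop}
Build hierarchy (B).\;
Apply Lemma \ref{lem:few} to one endpoint of each edge of $E_q$. Raise a flag if $M\le kt$.\;}
\For{$i\gets1$ \KwTo $q$}{
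For each level-$i$ cluster $S$, the group of its children examines $L^-(S)$. It raises a flag if there is a cycle of length at most $kt$, and otherwise computes $\In(S)$.\;}
\For{$i\gets q$ \textbf{down to} $1$}{
For each level-$i$ cluster $S$, the group of its children examines $L(S)$. It raises a flag if there is a cycle of length at most $kt$, and otherwise computes $\Out(S')$ for every child $S'$.\;}
Accept if any flag was raised.\;
\end{algorithm}
\medskip

Clusters that passed unchanged because they had no ports are skipped. A group that raises a flag outputs empty summaries.

\subparagraph{Correctness.} If $m>2n$, then $G$ has a subgraph of minimum degree at least three, and hence a cycle of length at most $2\lceil\log n\rceil$. So the early acceptance is correct. Every graph examined in the two passes is the compressed form of a subgraph of $G$. Together with $M\ge g$, this shows that the test accepts only if $g\le kt$.

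Suppose that no flag has been raised. By Lemma \ref{lem:glue}(a), the summary $\In(S)$ can be computed from $L^-(S)$. The same lemma applies to $G'-S'$, partitioned into the other children of $S$ and the complement of $S$. It shows that $\Out(S')$ can be computed from $L(S)-S'$. By induction, all summaries are correct.

Now let $C$ be a shortest cycle, with $|C|\le t$. In case (A), it has no dropped edge with probability $1-O(1/\log n)$. In case (B), if it uses an edge of $E_q$, then Lemma \ref{lem:few} raises a flag with high probability. So assume that $C\subseteq G'$.

Choose a cluster $S$ of lowest level that contains more than half of the vertices of $C$. It exists because $C$ lies in a level-$q$ cluster. It is not a single vertex, and it did not pass unchanged from the previous level. Each child of $S$, and also the complement of $S$, contains at most half of the vertices of $C$. By Lemma \ref{lem:glue}(b), $L(S)$ has a cycle of length at most $t$, so a flag is raised. Repeating the test $O(\log n)$ times gives success with high probability.

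\subparagraph{Complexity.} A nonempty summary is output only when the graph containing it has no cycle of length at most $kt$. By Lemma \ref{lem:size}, each port therefore stores $O(T\log n)$ bits per level. The ports of $S$ are among the ports of its children, so each iteration of either pass is a task for the groups of level $i-1$.

There are $O(1)$ iterations. By Lemmas \ref{lem:hier} and \ref{lem:few}, the test takes $\tilde O(Tn^{7\delta}+D)$ rounds, including counting the edges and collecting the flags. Binary search now proves Theorem \ref{thm:main}. \qed

\subsection{Extension to Clique Detection}

Here some vertex must report a copy of $K_p$ if and only if one exists. We combine the hierarchy with the division into light and heavy vertices from the two-party protocol of Czumaj and Konrad \cite{CK}.

\begin{proof}[Proof of Theorem \ref{thm:clique}]
Take $k=1$, so $T=\sqrt n$, and add searching for $K_p$ to the list of tasks. Build hierarchy (A) with $t=\binom p2$. A fixed copy $K$ of $K_p$ lies in $G'$ with probability $1-O(1/\log n)$.

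A vertex $z\notin S$ is \emph{heavy} for a cluster $S$ if it has more than $\sqrt n$ neighbors in $S$ in the graph $G'$. Otherwise it is \emph{light}. At every level, do the following for each cluster $S$ and each $G'$-neighbor $z$ of $S$.
\begin{itemize}
\item If $z$ is heavy, it divides its whole adjacency list evenly among its $G'$-edges into $S$. The ports of these edges in $S$ store the pieces.
\item If $z$ is light, it sends each $G'$-neighbor $u\in S$ the list of all its $G'$-neighbors in $S$. The port $(zu,u)$ stores the edges from $u$ to this list.
\end{itemize}
This takes $O(\sqrt n)$ rounds, and each port stores $O(\sqrt n)$ edges. Each group then searches for $K_p$ among the live edges at its ports and the edges those ports store, at all levels. Every reported copy is genuine.

Suppose that $K\subseteq G'$. Call a cluster $S$ \emph{qualified} if it meets $K$ and every vertex of $K\setminus S$ is heavy for $S$. The level-$q$ cluster containing $K$ is qualified, and no single vertex is. Choose a qualified cluster $S$ of lowest level. We claim that the group of its children knows every edge of $K$.

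An edge with an endpoint outside $S$ is in the adjacency list of a heavy vertex. An edge between two children is live at their level. Finally, let $uv$ lie inside a child $S'$. Since $S'$ is not qualified, some $z\in K\setminus S'$ is light for $S'$, and the port $(zu,u)$ stores $uv$.

So the group reports a clique. Lemma \ref{lem:hier} and $O(\log n)$ repetitions give the theorem.
\end{proof}

\section{Lower Bounds}

We reduce from Set Disjointness, whose randomized communication complexity is linear in the size of the universe \cite{KaS,Raz}.

\begin{proof}[Proof of Theorem \ref{thm:lb}]
By passing to a bipartite subgraph, we obtain a graph $F$ with $a$ vertices, $\Theta(a^{1+1/k})$ edges and girth at least $2k+2$. Alice and Bob hold subsets $E_A,E_B\subseteq E(F)$. Choose a constant integer $\ell\ge2$ with $\alpha(\ell+1)<(k+1)\ell$.

Each player takes a copy of $F$ and replaces every edge by a path of length $\ell$. If the edge is not in that player's set, the player deletes the first edge of its path. Join the two copies of each vertex of $F$ by an edge. Finally, add a hub on Alice's side, joined to her copy of each vertex of $F$ by a separate path of length $(k+1)\ell$. The resulting network has $n=\Theta(a^{1+1/k})$ vertices, constant diameter, and a cut of $a$ edges between the players.

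If $E_A$ and $E_B$ share an edge, there is a cycle of length $2\ell+2$. Suppose that they are disjoint. A cycle through the hub has length at least $2(k+1)\ell$. Any other cycle projects to a nonempty closed walk in $F$ without repeated edges. It therefore uses at least $2k+2$ paths of length $\ell$, and again has length at least $2(k+1)\ell$.

An $\alpha$-approximation distinguishes the two cases. The players can simulate one round with $O(a\log n)$ bits, so the number of rounds is
\[
\Omega\!\left(\frac{a^{1+1/k}}{a\log n}\right)=\Omega\!\left(\frac{n^{1/(k+1)}}{\log n}\right).\qedhere
\]
\end{proof}

\end{document}
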